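\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\bis}{\operatorname{bis}_w}
\numberwithin{equation}{section}

\title{A short proof of the sharp bound for weighted bisections\\
of graphs with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bisection splits the vertices of a graph into two sets that are as
equal in size as possible. Gerke, Gutin, Yeo and Zhou recently showed
that, for odd $k$, a simple graph with maximum degree at most $k$ and
nonnegative edge weights has a bisection carrying at least $(k+1)/(2k)$
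of the total weight, which is best possible. We give a short proof of
this theorem. It rests on one extremal choice of vertex potentials, and
the only result it quotes is Vizing's theorem. A small change to the
proof gives a stronger bound, in which the coefficient of each edge
depends only on the degrees of its ends.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a finite simple graph with edge weights
$w:E\to\mathbb R_{\ge0}$. For $F\subseteq E$ we put
$w(F)=\sum_{e\in F}w(e)$, and $w(G)$ stands for $w(E)$. A partition of
$V$ into two parts determines a \emph{cut}, which consists of the edges
with one end in each part. If the two parts differ in size by at most
one, we speak of a \emph{bisection}. The largest weight of a bisection
is denoted by $\bis(G)$.

For cuts with no balance condition, the effect of a degree bound has
long been understood; see \cite{AGL,LT,Locke}. If $k$ is odd and
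$\Delta(G)\le k$, color the vertices properly with $k+1$ colors and put
a random half of the colors on each side. Each edge is then cut with
probability $(k+1)/(2k)$. The two sides, however, may contain very
different numbers of vertices.

For bisections of unweighted graphs, Bollob\'as and Scott~\cite{BS}
reached the same coefficient when $G$ is $k$-regular, and Lee, Loh and
Sudakov~\cite{LLS} reached it in general up to an additive error
depending on $k$. Gerke, Gutin, Yeo and Zhou
\cite[Conjecture~1.1]{GGYZ1} conjectured that no error term is needed,
even with weights, and verified this for $k=3$. Guo and
Gutin~\cite{GG} settled the unweighted case. The full conjecture was
then proved in~\cite{GGYZ2}, and our purpose is to give a simpler proof
of that result.

\begin{theorem}[Gerke, Gutin, Yeo and Zhou~\cite{GGYZ2}]\label{thm:main}
If $k\ge1$ is odd and $\Delta(G)\le k$, then for all nonnegative real
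edge weights $w$,
\[
 \bis(G)\ge\frac{k+1}{2k}\,w(G).
\]
\end{theorem}

Since $\Delta(G)\le k$ implies $\Delta(G)\le k+1$, the theorem contains
the bound for even $k$, which was first obtained in~\cite{GGYZ1}.

\begin{corollary}\label{cor:even}
If $k\ge2$ is even and $\Delta(G)\le k$, then
$\bis(G)\ge\frac{k+2}{2(k+1)}\,w(G)$.
\end{corollary}

In both statements, $K_{k+1}$ with unit weights gives equality.

The proof in~\cite{GGYZ2} takes an extremal packing of overfull odd
sets, shows by Tutte's theorem that these sets are factor-critical,
contracts them, and applies Edmonds' matching polytope theorem to the
quotient. It bounds the cost of undoing the contraction by uncrossing a
dual optimal solution and selecting edges recursively along the
resulting laminar family. We need none of these steps. Instead, we pay
a matching a reward $t_v\ge0$ for each vertex $v$ that it leaves
uncovered, and we choose the cheapest rewards that allow Vizing's
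theorem to be applied with $k$ colors. Two small perturbations of the
rewards then give enough structure for a random bisection to collect
them. This choice, made in Section~\ref{sec:potentials}, is the new
part of the argument.

The other ingredients are borrowed, although we prove them here. The
mixture of two signings in Section~\ref{sec:local}, the pairing of odd
sets in Section~\ref{sec:assembly} and the use of reduced weights come
from~\cite{GGYZ2}. The parity observation in Section~\ref{sec:local}
appears in \cite{GG,GGYZ2} and builds on the pairing method
of~\cite{LLS}. Vizing's theorem was first applied to this conjecture
in~\cite{GGYZ1}. Reducing the weights at a vertex that every optimal
matching covers is a standard step in matching theory; see, for example,
Schrijver~\cite{Schrijver}.

\section{Matching preliminaries}\label{sec:prelim}

A matching $M$ \emph{exposes} the vertices outside the set $V(M)$ of
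ends of its edges, and it is \emph{perfect} if it exposes no vertex.

\begin{theorem}[Vizing~\cite{Vizing}]\label{thm:vizing}
The edge set of a simple graph with maximum degree at most $k-1$ can be
partitioned into $k$ matchings, some of which may be empty.
\end{theorem}

The next statement is a weighted form of Gallai's lemma~\cite{Gallai},
and we prove it by the usual exchange argument.

\begin{lemma}\label{lem:gallai}
Give the edges of $G$ real weights $c$, of any sign, and suppose that
every vertex is exposed by some maximum-weight matching. Let $H$ be the
spanning subgraph formed by the edges of positive weight, and let $S$ be
the vertex set of a component of $H$. Then every maximum-weight matching
of $G$ that exposes a vertex $v\in S$ contains a perfect matching of
$G[S]-v$, and the weight of this perfect matching depends only on $S$.
\end{lemma}

\begin{proof}
Deleting the nonpositive edges from a maximum-weight matching of $G$
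leaves a maximum-weight matching of $H$, so we may assume that $G=H$.
The edges of a maximum-weight matching inside $S$ then form a
maximum-weight matching of $H[S]$. It therefore suffices to show that no
maximum-weight matching exposes two vertices of $S$.

Suppose otherwise, and choose a maximum-weight matching $M$ and distinct
exposed vertices $u,v\in S$ at the least possible distance. They are
nonadjacent, as $M+uv$ would be heavier than $M$. Let $z$ be an inner
vertex of a shortest $u$--$v$ path. By minimality, $M$ covers $z$. Let
$N$ be a maximum-weight matching exposing $z$, and let $P$ be the
component of $M\triangle N$ containing $z$; it is a path with $z$ as one
end. The matchings $M\triangle P$ and $N\triangle P$ have total weight
$c(M)+c(N)$, so both have maximum weight. Each of $u,v$ can lie on $P$
only as its other end. Hence $M\triangle P$ exposes $z$ and at least one
of $u,v$, contrary to minimality.
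\end{proof}

\section{An extremal choice of potentials}\label{sec:potentials}

From here to the end of Section~\ref{sec:assembly}, $k$ is odd,
$\Delta(G)\le k$, and $\delta>0$ is fixed. A \emph{potential} is a
vector $t\in\mathbb R_{\ge0}^V$, and we write $t(A)=\sum_{v\in A}t_v$.
The \emph{reduced weight} of an edge $uv$ is
\[
 w_t(uv)=w(uv)-t_u-t_v,
\]
and the \emph{value} of a matching $M$ is
\[
 w(M)+t\bigl(V\setminus V(M)\bigr)=w_t(M)+t(V).
\]
Let $\Psi(t)$ be the largest value of a matching, and call a matching
\emph{optimal} if it attains this value. Thus the optimal matchings are
exactly the maximum-weight matchings for $w_t$.

Call $t$ \emph{admissible} if every vertex is incident with at most
$k-1$ edges of reduced weight greater than $\delta$. The set of
admissible potentials is closed, and it contains all large constant
vectors. The function $\Psi$ is continuous, and the empty matching shows
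that $\Psi(t)\ge t(V)$. Hence the admissible potentials minimizing
$\Psi$ form a nonempty compact set, and we may fix
\begin{center}
\emph{an admissible $t$ that minimizes $\Psi(t)$ and, subject to this,
maximizes $t(V)$.}
\end{center}

The \emph{cells} are the vertex sets of the components of the graph
$(V,\{e\in E:w_t(e)>0\})$. A vertex is \emph{full} if it is incident
with $k$ edges of reduced weight at least $\delta$. Since $\delta>0$, a
full vertex has exactly $k$ neighbors, and all of them lie in its own
cell. A cell is \emph{good} if it contains a full vertex or a vertex $v$
with $t_v=0$.

\begin{lemma}\label{lem:potential}
The potential $t$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $k\Psi(t)\ge w(G)-\delta|E|$.
\item Every vertex is exposed by some optimal matching.
\item Some optimal matching has all its exposed vertices in good cells.
\end{enumerate}
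\end{lemma}

\begin{proof}
(i) By admissibility and Theorem~\ref{thm:vizing}, the edges of reduced
weight greater than $\delta$ can be partitioned into $k$ matchings. Each
of these has reduced weight at most $\Psi(t)-t(V)$. As $\Delta(G)\le k$
and $t\ge0$, we obtain
\[
 w(G)-k\,t(V)\le w_t(E)\le k\bigl(\Psi(t)-t(V)\bigr)+\delta|E|.
\]

(ii) Suppose that every optimal matching covers $v$, and increase $t_v$
slightly. The optimal matchings keep their value and the other matchings
stay below it, so $\Psi$ is unchanged. No reduced weight increases, so
the potential remains admissible. This contradicts the maximality of
$t(V)$.

(iii) Let $U$ be the union of the cells that are not good, and suppose
that every optimal matching exposes a vertex of $U$. Decrease $t_v$ by a
small $\varepsilon>0$ for all $v\in U$. The new vector is nonnegative,
because $t$ is positive on $U$. It is also admissible. Indeed, the
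reduced weights at a full vertex do not change, since that vertex and
its neighbors lie in a good cell. Any other vertex had at most $k-1$
edges of reduced weight at least $\delta$, and its remaining edges stay
below $\delta$. Finally, every optimal matching loses at least
$\varepsilon$ in value, and no matching gains. Thus $\Psi$ decreases,
contrary to the choice of $t$.
\end{proof}

By (ii), Lemma~\ref{lem:gallai} applies with $c=w_t$. So, for each cell
$S$ and each $v\in S$, we can take an optimal matching exposing $v$ and
find in it a perfect matching $M_v$ of $G[S]-v$. Moreover, the number
\begin{equation}\label{eq:b}
 b_S:=w_t(M_v)+t(S)=w(M_v)+t_v
\end{equation}
depends neither on $v$ nor on the optimal matching taken.

\section{Local bisections}\label{sec:local}

A \emph{signing} of $S\subseteq V$ is a vector $Z\in\{-1,+1\}^S$, and
its \emph{surplus} is
\[
 s(Z)=-\sum_{uv\in E(G[S])}w(uv)Z_uZ_v.
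\]
A signing $X$ of $V$ defines a cut of weight $(w(G)+s(X))/2$.

To \emph{split} a matching is to give the ends of each of its edges the
signs $(+1,-1)$ or $(-1,+1)$, with equal probability and independently
of all other choices. Each edge of the matching then contributes its
weight to the surplus. Any other edge with an end covered by the
matching contributes zero in expectation.

\begin{lemma}\label{lem:local}
Every good cell $S$ has a random signing $Z$ such that
\[
 \sum_{v\in S}Z_v=1,\qquad \E\,s(Z)\ge b_S,\qquad
 \E Z_v\ge0\quad\text{for all }v\in S.
\]
\end{lemma}

\begin{proof}
For $v\in S$, let $Z^v$ be obtained by giving $v$ the sign $+1$ and
splitting $M_v$. Its signs sum to $1$, their means are $1$ at $v$ and
$0$ elsewhere, and $\E\,s(Z^v)=b_S-t_v$ by \eqref{eq:b}. If $t_v=0$ for
some $v\in S$, take $Z=Z^v$.

Otherwise $S$ contains a full vertex $r$. The matching $M_r$ covers all
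$k$ neighbors of $r$. As $k$ is odd, some edge $xy\in M_r$ satisfies
$rx\in E$ and $ry\notin E$. Let $Y$ be obtained by giving $r,x,y$ the
signs $+1,-1,+1$, respectively, and splitting $M_r-xy$. The signs of $Y$
sum to $1$. Since $ry\notin E$ and $w_t(rx)>0$,
\[
 \E\,s(Y)=w(M_r)+w(rx)\ge(b_S-t_r)+(t_r+t_x)=b_S+t_x.
\]
Let $Z$ be $Y$ or $Z^x$, each with probability $1/2$. Then
$\E\,s(Z)\ge\frac12(b_S+t_x)+\frac12(b_S-t_x)=b_S$, and the means of $Z$
are $1/2$ at $r$ and $y$ and $0$ elsewhere.
\end{proof}

\section{Proof of the main theorem}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a matching as in Lemma~\ref{lem:potential}(iii). Let
$v_1,\dots,v_m$ be its exposed vertices, and let $S_i$ be the good cell
containing $v_i$. By Lemma~\ref{lem:gallai}, $M$ contains a perfect
matching of each $G[S_i]-v_i$. Hence the cells $S_i$ are distinct, and
the remaining edges of $M$ form a perfect matching $M_0$ of
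$G-\bigcup_iS_i$. By \eqref{eq:b},
\[
 \Psi(t)=w(M_0)+\sum_{i=1}^m b_{S_i}.
\]

Choose a signing $Z$ on each $S_i$ as in Lemma~\ref{lem:local}, and
choose uniform signs $\sigma_1,\dots,\sigma_{\lceil m/2\rceil}$, all
these choices being independent. Define a signing $X$ of $V$ by
splitting $M_0$ and putting
\[
 X_v=(-1)^i\sigma_{\lceil i/2\rceil}Z_v\qquad(v\in S_i).
\]
The signs sum to zero on each edge of $M_0$ and on each pair of cells
$S_{2j-1}\cup S_{2j}$. At most one cell is left unpaired, and its signs
sum to $\pm1$. So $X$ always defines a bisection.

The edges of $M_0$ contribute $w(M_0)$ to $\E\,s(X)$, and the edges
inside $S_i$ contribute at least $b_{S_i}$. An edge $uv$ joining
$S_{2j-1}$ to $S_{2j}$ contributes $w(uv)\,\E Z_u\,\E Z_v\ge0$. The ends
of any other edge have independent uniform signs, so such an edge
contributes zero. Thus $\E\,s(X)\ge\Psi(t)$, and therefore
\begin{equation}\label{eq:global}
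 \bis(G)\ge\frac{w(G)+\Psi(t)}2.
\end{equation}
Lemma~\ref{lem:potential}(i) now gives
$\bis(G)\ge\frac{k+1}{2k}w(G)-\frac{\delta|E|}{2k}$. Since $\delta>0$
was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} is complete. We add one by-product
of the method. Admissibility is checked separately at each vertex, so
the degree bound may vary from vertex to vertex. This gives the
following strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:localdegree}
For $v\in V$, let $k_v$ be the least odd integer with $k_v\ge d_G(v)$.
Then
\[
 \bis(G)\ge\frac{w(G)}2+\frac12\sum_{uv\in E}\frac{w(uv)}{\max\{k_u,k_v\}}.
\]
\end{theorem}

\begin{proof}
In the definitions of an admissible potential and of a full vertex,
replace $k$ by $k_v$ at each vertex $v$. The proofs of
Lemma~\ref{lem:potential}(ii) and~(iii), Lemma~\ref{lem:local} and
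\eqref{eq:global} are unchanged, so only Lemma~\ref{lem:potential}(i)
needs a substitute.

Put $p_{uv}=1/\max\{k_u,k_v\}$ and $F=\{e\in E:w_t(e)>\delta\}$. We
claim that $(p_e)_{e\in F}$ is a convex combination of incidence vectors
of matchings. This is an instance of the local fractional Vizing theorem
of Kelly and Postle~\cite{KP}, and we verify it directly. By Edmonds'
theorem~\cite{Edmonds}, a nonnegative vector is such a combination if
and only if its sum is at most $1$ at every vertex and at most
$(|T|-1)/2$ inside every odd vertex set $T$. The first condition holds,
since $\sum_{e\in E:\,v\in e}p_e\le d_G(v)/k_v\le1$. For the second, let
$d_v$ be the number of edges of $F$ inside $T$ at $v\in T$. Then
$d_v+1\le\min\{k_v,|T|\}$, so the sum inside $T$ is at most
\[
 \frac12\sum_{v\in T}\frac{d_v}{k_v}
 \le\frac12\sum_{v\in T}\frac{d_v}{d_v+1}\le\frac{|T|-1}2.
\]
The claim gives $\sum_{e\in F}p_ew_t(e)\le\Psi(t)-t(V)$, and hence
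\[
 \sum_{e\in E}p_ew(e)\le\sum_{e\in E}p_ew_t(e)+t(V)\le\Psi(t)+\delta|E|.
\]
Combine this with \eqref{eq:global} and let $\delta\to0$.
\end{proof}

\section*{Declaration on the Use of Generative AI}
This paper was written by Claude, an AI model.

\end{document}
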